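\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\rs}{\rho_{\mathrm{s}}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{The free energy of the two-dimensional dilute Bose gas:
a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Mayer and Seiringer on the free
energy of a dilute Bose gas in two dimensions. It covers every nonnegative
potential with finite scattering length $a$ and gives the same relative error
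$\ln|\ln a^2\rho|/|\ln a^2\rho|$, uniformly for $\beta\rho\gtrsim1$. The error
now depends on the potential only through $a$. We work at fixed particle number
and do not divide the system into boxes. Instead, we add a small density of
auxiliary particles, to which a partition of unity assigns the unwanted close
pairs. This turns the Jastrow factor into a map that almost preserves the norms
of the trial states in any volume, and the bound follows from Peierls'
inequality.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

At low density, the leading effect of a repulsive interaction on a Bose gas is
determined by the scattering length $a$. For the ground state energy this goes
back to Dyson \cite{Dyson} and to Lieb and Yngvason; see \cite{LY,LSSY}. Here we
are concerned with the free energy per unit volume at inverse temperature
$\beta$ and density $\rho$.

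In three dimensions it exceeds the free energy of the ideal gas by
$4\pi a(2\rho^2-[\rho-\rho_{\mathrm c}]_+^2)$ to leading order, where
$\rho_{\mathrm c}$ is the critical density of the ideal gas and
$[t]_+=\max\{t,0\}$. The lower bound is due to Seiringer \cite{Sei08} and the
upper bound to Yin \cite{Yin}, with a more recent proof in \cite{BBCD}. The
two-dimensional counterpart reads
\begin{equation}\label{eq:asymptotics}
f(\beta,\rho)=f_0(\beta,\rho)+\frac{4\pi\rho^2}{\sigma}
\left(2-\left[1-\frac{\bc}{\beta}\right]_+^2\right)(1+o(1))
\end{equation}
for $a^2\rho\to0$ and $\beta\rho\gtrsim1$. In this formula $f_0$ refers to the
ideal gas, and
\begin{equation}
\sigma=|\ln a^2\rho|,\qquad \bc=\frac{\ln\sigma}{4\pi\rho},
\end{equation}
so that $\bc$ is the inverse Berezinskii--Kosterlitz--Thouless temperature.
Deuchert, Mayer and Seiringer \cite{DMS} proved the lower bound in
\eqref{eq:asymptotics}, and Mayer and Seiringer \cite{MS} the upper bound. For
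compactly supported potentials and $\beta\gg\bc$, Haberberger and Junge
\cite{HJ} have since obtained a finer upper bound from Bogoliubov theory.

All these upper bounds on the free energy rest on a trial state that is built in
a box of fixed size and then repeated. In \cite{MS} the box is needed to control
the normalization of a Jastrow factor, and much of the work there goes into its
consequences: a change of boundary conditions, a comparison of sums with
integrals, a change of ensemble, a particle number cutoff with a large deviation
estimate, and bounds on the chemical potential in finite volume. We shall prove
the theorem of \cite{MS} by a different construction, in which none of these
steps occurs. From the literature we use only the thermodynamic limit and the
basic properties of the two-body scattering problem, both stated below.

\subsection{The model}

Let $\Lambda$ be the flat torus obtained from the square $[-L/2,L/2]^2$, and
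write $|x|$ for the distance of $x\in\Lambda$ from the origin. Let
$v:[0,\infty)\to[0,\infty]$ be measurable, with scattering length $0<a<\infty$
(see Sec.~\ref{ss:prelim}). On the space $\Hh_N$ of symmetric functions in
$L^2(\Lambda^N)$ we consider
\begin{equation}
H_N=T_N+\sum_{1\le i<j\le N}v(|x_i-x_j|),\qquad T_N=-\sum_{i=1}^N\Delta_i .
\end{equation}
The operator $H_N$ is defined by its quadratic form on the $H^1$ functions of
finite potential energy. If these are not dense, as for hard disks,
$\e^{-\beta H_N}$ is zero on their orthogonal complement. The free energy is
\begin{equation}\label{eq:f}
f(\beta,\rho)=-\lim_{\substack{N,L\to\infty\\ N/L^2=\rho}}
\frac{1}{\beta L^2}\ln\Tr_{\Hh_N}\e^{-\beta H_N};
\end{equation}
see \cite{Robinson,Ruelle} for the thermodynamic limit. For the ideal gas one
has, whenever $L\to\infty$ and $n/L^2\to\rho>0$,
\begin{equation}\label{eq:f0}
-\frac{1}{\beta L^2}\ln\Tr_{\Hh_n}\e^{-\beta T_n}\ \longrightarrow\
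f_0(\beta,\rho)=\frac1{4\pi\beta^2}\int_0^{4\pi\beta\rho}\ln(1-\e^{-x})\de x .
\end{equation}

We note two consequences of this formula. The integral decreases with its upper
limit and lies between $-\pi^2/6$ and $0$, so that
\begin{equation}\label{eq:f0a}
\lambda f_0(\lambda\beta,\rho)\le\lambda^{-1}f_0(\beta,\rho)
\le f_0(\beta,\rho)+(\lambda-1)\beta^{-2}\qquad\text{for }\lambda\ge1 .
\end{equation}
Moreover, for $0<x\le y$ we have
$-\ln(1-\e^{-x})\le\ln(1+1/x)\le\ln(1+1/y)+\ln(y/x)$. Taking $y=4\pi\beta\rho$
and integrating gives
\begin{equation}\label{eq:f0b}
-f_0(\beta,\rho)\le\frac{\rho}{\beta}
\left(1+\ln\left(1+\frac1{4\pi\beta\rho}\right)\right).
\end{equation}

\subsection{Main theorem}

Define the superfluid density by $\rs=\rho\,[1-\bc/\beta]_+$.

\begin{thm}[Upper bound on the free energy]\label{thm:main}
For every $c>0$ there is a constant $C>0$, depending only on $c$, with the
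following property. If $v\ge0$ has scattering length $0<a<\infty$, and if
$a^2\rho\le1/C$ and $\beta\rho\ge c$, then
\begin{equation}\label{eq:main}
f(\beta,\rho)\le f_0(\beta,\rho-\rs)
+\frac{4\pi}{\sigma}\left(2\rho^2-\rs^2\right)
\left(1+C\,\frac{\ln\sigma}{\sigma}\right).
\end{equation}
\end{thm}

This is \cite[Theorem~1]{MS}, with one improvement. The error there contains an
additional term involving the tail of $v$, which prevents uniformity in the
potential. No such term appears in \eqref{eq:main}.

If $\rs>0$, then $\beta>\bc$ and $4\pi\beta(\rho-\rs)=\ln\sigma$. Hence
\eqref{eq:f0} shows that
$f_0(\beta,\rho-\rs)-f_0(\beta,\rho)\lesssim\bc^{-2}\sigma^{-1}
\lesssim\rho^2\sigma^{-1}(\ln\sigma)^{-2}$. Theorem~\ref{thm:main} therefore
yields the upper bound in \eqref{eq:asymptotics}.

\section{Proof of the main theorem}

\subsection{Outline of the proof strategy}

Following \cite{MS}, we start from an ideal gas of density $\rho-\rs$, put all
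further particles into the zero mode, and introduce correlations through a
Jastrow factor $\prod_{i<j}g(x_i-x_j)$ \cite{Jastrow}. The difficulty is that
this factor suppresses every configuration containing a close pair, and in a
large volume nearly all configurations contain one.

Close pairs involve only a small \emph{fraction} of the particles, however. We
therefore start with $N+K$ particles, where $K/N$ is small. We mark each pair
independently with probability $1-g(x_i-x_j)^2$, and set aside a group of $K$
particles containing all marked pairs. This rarely fails, whatever the volume.
The square roots of the resulting probabilities define a contraction
$V:\Hh_{N+K}\to\Hh_N\otimes\Hh_K$, which equips the $N$ remaining particles with
exactly the Jastrow factor. The $K$ others are treated as an auxiliary ideal
gas, whose free energy is negligible because its density is low.

Deleting both members of a close pair is Mat\'ern's first thinning rule for point
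processes \cite{Matern}; distance-dependent deletion probabilities are studied in
\cite{TBB}. Splitting a many-body state into two subsystems by a partition of
unity is familiar from localization in Fock space \cite{DG,Lewin}, although here
the partition depends on the whole configuration. Our use of $\|V\|\le1$ in
Peierls' inequality takes the place of the entropy estimate
\cite[Lemma~2]{Sei06} employed in \cite{MS}.

\subsection{Preliminaries}\label{ss:prelim}

We recall the following facts from \cite[Appendix~A]{LY} (see also
\cite[Appendix~C]{LSSY}). For large $L$, the quadratic form
\begin{equation}
\Ee(\phi)=\int_{\{x\in\mathbb R^2:\,|x|<L\}}
\left(2|\nabla\phi|^2+v(|x|)|\phi|^2\right)\de x
\end{equation}
has a unique minimizer $\phi$ among the $H^1$ functions equal to $1$ on the
circle $|x|=L$. It is radial, and
\begin{equation}\label{eq:scatt}
\Ee(\phi)=\frac{4\pi}{\ln(L/a_L)},\qquad
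\phi(x)\ge\left[\frac{\ln(|x|/a_L)}{\ln(L/a_L)}\right]_+ ,
\end{equation}
where the first identity defines $a_L$. The number $a_L$ is nondecreasing in $L$,
and its limit is the scattering length $a$.

Our first lemma provides the pair function $g$. We write it as the sine of an
angle, since we also need to control the gradient of $\sqrt{1-g^2}$.

\begin{lem}\label{lem:pair}
Let $R>a$ and $0<\eta\le1$. For all large $L$ there is an even function
$\vartheta\in H^1(\Lambda)$, with values in $[0,\pi/2]$ and equal to $\pi/2$ for
$|x|\ge R$, such that $g=\sin\vartheta$ and $\vartheta$ satisfy
\begin{equation}\label{eq:IJ}
\int_\Lambda\left(|\nabla g|^2+\tfrac12vg^2\right)
\le I:=\frac{2\pi(1+\eta)^2}{\ln(R/a)},\qquad
\int_\Lambda|\nabla\vartheta|^2\le J:=\frac{32\pi}{\eta^2\ln(R/a)} .
\end{equation}
\end{lem}

\begin{proof}
Take $L>2R$, and set $t=\ln(R/a_L)/\ln(L/a_L)$ and $g_0=\min\{1,\phi/t\}$. By
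\eqref{eq:scatt}, $g_0=1$ for $|x|\ge R$. The difference $g_0-\phi$ has finite
energy and vanishes at $|x|=L$, so the minimality of $\phi$ gives
$\Ee(\phi,g_0)=\Ee(\phi)$ for the associated bilinear form. Since
$\nabla\phi\cdot\nabla g_0=t|\nabla g_0|^2$ and $\phi g_0\ge tg_0^2$, we obtain
\begin{equation}\label{eq:g0}
\Ee(g_0)\le\frac{\Ee(\phi,g_0)}{t}=\frac{4\pi}{\ln(R/a_L)}
\le\frac{4\pi}{\ln(R/a)} .
\end{equation}

Now let $\Theta(r)=\min\{\pi/2,(1+\eta)\arcsin r\}$ for $0\le r\le1$. At a point
$r=\sin y$, $0\le y\le\pi/2$, with $\Theta(r)<\pi/2$, we have
\[
\Theta'(r)=\frac{1+\eta}{\cos y},\qquad \cos y\ge\cos\Theta(r),\qquad
\cos y\ge1-\frac{2y}{\pi}\ge\frac{\eta}{1+\eta}.
\]
Thus $\Theta$ and $\sin\Theta$ have Lipschitz constants at most $4/\eta$ and
$1+\eta$, respectively, and both vanish at $0$. Define $\vartheta=\Theta(g_0)$
on the square $[-L/2,L/2]^2$, which lies inside the disk of radius $L$. Then
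$g\le(1+\eta)g_0$, $|\nabla g|\le(1+\eta)|\nabla g_0|$ and
$|\nabla\vartheta|\le4\eta^{-1}|\nabla g_0|$, and \eqref{eq:IJ} follows from
\eqref{eq:g0}.
\end{proof}

By an \emph{occupation state} in $\Hh_M$ we mean a normalized symmetrized product
of plane waves, containing the momentum $p\in(2\pi/L)\mathbb Z^2$ exactly $n_p$
times. These states form an orthonormal eigenbasis of $T_M$, with eigenvalues
$E=\sum_pp^2n_p$. For a function $w$ on $\Lambda$ we abbreviate
$w_{ij}=w(x_i-x_j)$. The next lemma is a variant of the density bounds used in
\cite{MS}.

\begin{lem}\label{lem:densities}
Let $\psi\in\Hh_M$ be an occupation state, and let $0\le w\in L^1(\Lambda)$. Then
\begin{align}
\sum_{i\ne j}\int w_{ij}|\psi|^2&\le L^{-2}\left(2M^2-n_0^2\right)\|w\|_1,
\label{eq:two}\\
\sum_{i\ne j}\int w_{ij}|\nabla_i\psi|^2&\le2L^{-2}ME\,\|w\|_1,
\label{eq:grad}\\
\sum_{i,j,k\ \mathrm{distinct}}\int w_{ij}w_{ik}|\psi|^2&\le6L^{-4}M^3\|w\|_1^2 .
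\label{eq:three}
\end{align}
\end{lem}

\begin{proof}
Let $b_p$ be the annihilation operator for momentum $p$. For
$\mathbf p=(p_1,\dots,p_k)$, the vector $b_{p_1}\cdots b_{p_k}\psi$ has squared
norm at most $n_{p_1}\cdots n_{p_k}$. Two such vectors coincide if the tuples are
rearrangements of each other, and are orthogonal otherwise. Let
$\nu(\mathbf p)\le k!$ be the number of distinct rearrangements of $\mathbf p$.
By Cauchy--Schwarz, for any coefficients $\gamma(\mathbf p)$,
\[
\Big\|\sum_{\mathbf p}\gamma(\mathbf p)\,b_{p_1}\cdots b_{p_k}\psi\Big\|^2
\le\sum_{\mathbf p}\nu(\mathbf p)\,|\gamma(\mathbf p)|^2\,n_{p_1}\cdots n_{p_k}.
\]
For $\gamma(\mathbf p)=L^{-k}\e^{i(p_1\cdot x_1+\dots+p_k\cdot x_k)}$ the left
side is the $k$-particle density
$\frac{M!}{(M-k)!}\int|\psi|^2\de x_{k+1}\cdots\de x_M$. This density is
therefore at most $6M^3L^{-6}$ for $k=3$. For $k=2$ it is at most
$(2M^2-n_0^2)L^{-4}$, because $\nu(0,0)=1$. Multiplying $\gamma$ by the
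components of $p_1$, we find in the same way that
$M(M-1)\int|\nabla_1\psi|^2\de x_3\cdots\de x_M\le2MEL^{-4}$. It remains to
integrate these pointwise bounds against the weights.
\end{proof}

\subsection{Trial states on the full torus}

Let $\kappa$ be the reciprocal of a positive integer. It suffices to take the
limit \eqref{eq:f} along those $N$ for which $K=\kappa N$ is an integer. Put
\[
M=N+K,\qquad\bar\rho=M/L^2=(1+\kappa)\rho ,
\]
and let $g=\sin\vartheta$ and $h=\cos\vartheta$, with $\vartheta$ from
Lemma~\ref{lem:pair}.

A graph $G$ on $\{1,\dots,M\}$ is a set of unordered pairs $ij$, called edges.
We write $|G|$ for the number of edges and $s(G)$ for the set of their endpoints.
Define functions on $\Lambda^M$ by
\begin{equation}
u_G=\prod_{ij\in G}h_{ij}\prod_{ij\notin G}g_{ij},\qquad
F_i=\prod_{j\ne i}g_{ij}.
\end{equation}
The vector $(u_G)_G$ is the tensor product, over all pairs, of the unit vectors
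$(g_{ij},h_{ij})\in\mathbb R^2$. Consequently
\begin{equation}\label{eq:prob}
\sum_Gu_G^2=1,\qquad\sum_{G:\,ij\in G}u_G^2=h_{ij}^2,\qquad
\sum_{G:\,ij\notin G}u_G^2=g_{ij}^2 .
\end{equation}
Furthermore, for smooth $\psi$,
\begin{align}
\sum_G|\nabla_i(u_G\psi)|^2
&=|\nabla_i\psi|^2+\sum_{j\ne i}|\nabla\vartheta|_{ij}^2\,|\psi|^2,
\label{eq:ims}\\
\sum_{G:\,i\notin s(G)}|\nabla_i(u_G\psi)|^2&=|\nabla_i(F_i\psi)|^2 .
\label{eq:isolated}
\end{align}
The first identity, an instance of the IMS localization formula, holds because
the derivative of $(\sin\vartheta,\cos\vartheta)$ with respect to $\vartheta$ is
a unit vector orthogonal to $(\sin\vartheta,\cos\vartheta)$. All cross terms
therefore vanish. For the second, note that if $i\notin s(G)$, then
$u_G=F_i\,u_G'$, where $u_G'$ is the analogous product for the other $M-1$
particles. It does not depend on $x_i$, and the squares of the $u_G'$ sum to one.

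From now on $S$ denotes a subset of $\{1,\dots,M\}$ with $K$ elements. Let $m_G$
be the number of sets $S$ that contain $s(G)$, and define
\begin{equation}\label{eq:chi}
\chi_S=\bigg(\sum_{G:\,s(G)\subset S}\frac{u_G^2}{m_G}\bigg)^{1/2}.
\end{equation}
In the language of the outline, $u_G^2$ is the probability that the marked pairs
form the graph $G$, and $\chi_S^2$ is the probability that $S$ is set aside. By
the choice of $m_G$,
\begin{equation}\label{eq:partition}
\sum_S\chi_S^2=\sum_{G:\,|s(G)|\le K}u_G^2\le1 .
\end{equation}
Permuting the variables permutes the functions $\chi_S$ accordingly. In
particular, $\chi_S$ is symmetric in the variables inside $S$, and also in those
outside $S$. With $S_0=\{N+1,\dots,M\}$ we can thus define
\begin{equation}
V:\Hh_M\to\Hh_N\otimes\Hh_K,\qquad V\psi=\binom MK^{1/2}\chi_{S_0}\psi .
\end{equation}
Our trial states are the images of occupation states under $V$. We estimate first
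their norms and then their energies.

\begin{lem}\label{lem:norm}
The map $V$ is a contraction, and every occupation state $\psi\in\Hh_M$ satisfies
\begin{equation}
\|V\psi\|^2\ge1-\delta,\qquad\delta:=2\pi R^2\bar\rho\,(1+1/\kappa).
\end{equation}
\end{lem}

\begin{proof}
By symmetry, $\|V\psi\|^2=\sum_S\|\chi_S\psi\|^2$ for all $\psi\in\Hh_M$, so
\eqref{eq:partition} gives $\|V\|\le1$. Since $|s(G)|\le2|G|$, we infer from
\eqref{eq:prob} and \eqref{eq:partition} that
\[
1-\sum_S\chi_S^2=\sum_{G:\,|s(G)|>K}u_G^2\le\frac2K\sum_G|G|\,u_G^2
=\frac1K\sum_{i\ne j}h_{ij}^2 .
\]
We have $\|h^2\|_1\le\pi R^2$. By \eqref{eq:two}, the expectation of the right
side in an occupation state is at most $2\pi R^2M^2/(KL^2)=\delta$.
\end{proof}

For $\eps>0$, consider the Hamiltonian
\begin{equation}
A=H_N\otimes1+\eps\,(1\otimes T_K)
\end{equation}
on $\Hh_N\otimes\Hh_K$. The auxiliary particles do not interact at all. The small
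factor $\eps$ compensates for the large kinetic energy that $V$ gives them.

\begin{lem}\label{lem:energy}
Let $\psi\in\Hh_M$ be an occupation state with kinetic energy $E$, and set
$\tau=(\pi R^2\bar\rho I)^{1/2}$. Then $V\psi$ belongs to the form domain of $A$,
and
\begin{equation}\label{eq:energy}
\langle V\psi,AV\psi\rangle\le(1+2\tau+\eps)E
+L^2\left[\left(2\bar\rho^2-\frac{n_0^2}{L^4}\right)I
+\left(2\tau+6\tau^2+2\eps J\right)\bar\rho^2\right].
\end{equation}
\end{lem}

\begin{proof}
The $u_G$ are products of bounded $H^1$ functions, so they and the $\chi_S$ lie
in $H^1(\Lambda^M)$. By symmetry, the quadratic form to be estimated equals
\begin{equation}\label{eq:form}
\sum_S\int\bigg(\sum_{i\notin S}|\nabla_i(\chi_S\psi)|^2
+\sum_{\substack{i<j\\ i,j\notin S}}v(|x_i-x_j|)\,\chi_S^2|\psi|^2
+\eps\sum_{i\in S}|\nabla_i(\chi_S\psi)|^2\bigg).
\end{equation}
On the set where $\chi_S>0$, differentiating \eqref{eq:chi} gives
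\[
\nabla_i(\chi_S\psi)=\sum_{G:\,s(G)\subset S}\frac{u_G}{m_G\chi_S}\,
\nabla_i(u_G\psi),
\]
while the left side vanishes almost everywhere on the set where $\chi_S=0$.
Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:convex}
|\nabla_i(\chi_S\psi)|^2\le\sum_{G:\,s(G)\subset S}
\frac{|\nabla_i(u_G\psi)|^2}{m_G}.
\end{equation}

We insert \eqref{eq:chi} and \eqref{eq:convex} into \eqref{eq:form} and sum over
$S$ first. Each graph $G$ occurs for at most $m_G$ sets $S$. In the first term
only graphs with $i\notin s(G)$ occur, and in the second only graphs with
$ij\notin G$. Applying \eqref{eq:isolated}, \eqref{eq:prob} and \eqref{eq:ims} to
the three terms, respectively, we bound \eqref{eq:form} by
\begin{equation}\label{eq:key}
\sum_i\int|\nabla_i(F_i\psi)|^2
+\frac12\sum_{i\ne j}\int(vg^2)_{ij}|\psi|^2
+\eps\bigg(E+\sum_{i\ne j}\int|\nabla\vartheta|_{ij}^2|\psi|^2\bigg).
\end{equation}
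By \eqref{eq:two} and \eqref{eq:IJ}, the last term is at most
$\eps(E+2L^2\bar\rho^2J)$.

Since $0\le g\le1$, we have
$|\nabla_i(F_i\psi)|\le|\nabla_i\psi|+\sum_{j\ne i}|\nabla g|_{ij}|\psi|$. The
first two terms of \eqref{eq:key} are therefore bounded by
\begin{multline}\label{eq:four}
E+\sum_{i\ne j}\int\left(|\nabla g|^2+\tfrac12vg^2\right)_{ij}|\psi|^2
+2\sum_{i\ne j}\int|\nabla g|_{ij}|\psi||\nabla_i\psi|\\
+\sum_{i,j,k\ \mathrm{distinct}}\int|\nabla g|_{ij}|\nabla g|_{ik}|\psi|^2 .
\end{multline}
By \eqref{eq:two} and \eqref{eq:IJ}, the first sum is at most
$L^{-2}(2M^2-n_0^2)I$. As $\nabla g$ is supported in the disk of radius $R$,
Cauchy--Schwarz gives $\|\nabla g\|_1\le(\pi R^2I)^{1/2}=\tau\bar\rho^{-1/2}$.
In the mixed term we use
$2|\psi||\nabla_i\psi|\le\bar\rho^{1/2}|\psi|^2+\bar\rho^{-1/2}|\nabla_i\psi|^2$,
and \eqref{eq:two} and \eqref{eq:grad} then bound it by
$2\tau(L^2\bar\rho^2+E)$. Finally, the three-body term is at most
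$6\tau^2L^2\bar\rho^2$ by \eqref{eq:three}. Adding these bounds gives
\eqref{eq:energy}. In particular, the form is finite on $V\psi$.
\end{proof}

\subsection{Final upper bound}

Assume that $\delta<1$ and $\sigma>1$, the latter ensuring that $\rs<\rho$. Let
$n=\lfloor(\rho-\rs)L^2\rfloor$. To each occupation state in $\Hh_n$, with
kinetic energy $E_\alpha$, we add $M-n$ particles of momentum zero. This produces
an orthonormal family of occupation states $\psi_\alpha\in\Hh_M$ with the same
kinetic energies $E_\alpha$, and with $n_0\ge M-n\ge\rs L^2$.
Lemmas~\ref{lem:norm} and~\ref{lem:energy} give
\[
\frac{\langle V\psi_\alpha,AV\psi_\alpha\rangle}{\|V\psi_\alpha\|^2}
\le\lambda E_\alpha+L^2W,
\]
where the constants
\begin{equation}\label{eq:lW}
\lambda=\frac{1+2\tau+\eps}{1-\delta},\qquad
W=\frac{(2\bar\rho^2-\rs^2)I+(2\tau+6\tau^2+2\eps J)\bar\rho^2}{1-\delta}
\end{equation}
do not depend on $L$.

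We now argue as in the proof of Peierls' inequality \cite{Peierls}. Using first
that $\|V\|\le1$, and then Jensen's inequality for the spectral measure of $A$ in
the state $V\psi_\alpha/\|V\psi_\alpha\|$, we obtain
\[
\Tr\e^{-\beta A}\ge\sum_\alpha\langle V\psi_\alpha,\e^{-\beta A}V\psi_\alpha\rangle
\ge\sum_\alpha\|V\psi_\alpha\|^2\,\e^{-\beta(\lambda E_\alpha+L^2W)} .
\]
The trace on the left factorizes, and $\|V\psi_\alpha\|^2\ge1-\delta$. Thus
\begin{equation}
\Tr_{\Hh_N}\e^{-\beta H_N}\cdot\Tr_{\Hh_K}\e^{-\eps\beta T_K}
\ge(1-\delta)\,\e^{-\beta L^2W}\,\Tr_{\Hh_n}\e^{-\lambda\beta T_n}.
\end{equation}
We take logarithms, divide by $-\beta L^2$ and let $L\to\infty$. By \eqref{eq:f}
and \eqref{eq:f0}, the result is
\begin{equation}\label{eq:final}
f(\beta,\rho)\le\lambda f_0(\lambda\beta,\rho-\rs)+W
-\eps f_0(\eps\beta,\kappa\rho).
\end{equation}

\subsection{Choice of parameters}

Let $a^2\rho$ be small and $\beta\rho\ge c$. Below, $C$ denotes constants that
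depend only on $c$. We choose
\begin{equation}
\eta=\sigma^{-1},\qquad\kappa=1/\lceil\sigma^2\rceil,\qquad
\eps=\sigma^{-3},\qquad R^2\rho=\sigma^{-4}.
\end{equation}
Then $\ln(R/a)=\frac12(\sigma-4\ln\sigma)>0$, and
\[
I\le\frac{4\pi}{\sigma}\left(1+C\frac{\ln\sigma}{\sigma}\right),\qquad
\eps J+\tau+\delta\le\frac{C}{\sigma^2},\qquad
\bar\rho\le\left(1+\sigma^{-2}\right)\rho .
\]
In particular, $\delta<1$ for large $\sigma$. From \eqref{eq:lW} we get
$1\le\lambda\le1+C\sigma^{-2}$ and
\[
W\le\frac{4\pi}{\sigma}\left(2\rho^2-\rs^2\right)+C\rho^2\frac{\ln\sigma}{\sigma^2}.
\]
Since $\beta^{-1}\le\rho/c$, the bounds \eqref{eq:f0a} and \eqref{eq:f0b} control
the other two terms of \eqref{eq:final}:
\begin{align*}
\lambda f_0(\lambda\beta,\rho-\rs)&\le f_0(\beta,\rho-\rs)+\frac{C\rho^2}{\sigma^2},\\
-\eps f_0(\eps\beta,\kappa\rho)&\le\frac{\kappa\rho^2}{c}
\left(1+\ln\left(1+\frac1{4\pi c\,\eps\kappa}\right)\right)
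\le C\rho^2\frac{\ln\sigma}{\sigma^2}.
\end{align*}
Altogether,
\[
f(\beta,\rho)\le f_0(\beta,\rho-\rs)+\frac{4\pi}{\sigma}\left(2\rho^2-\rs^2\right)
+C\rho^2\frac{\ln\sigma}{\sigma^2}.
\]
As $\rho^2\le2\rho^2-\rs^2$, this implies \eqref{eq:main}, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
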